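\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}

\title[A short proof of a spherical extension theorem]{A short proof of a spherical extension theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p\to L^4$ extension theorem of Koh and Pham for spheres of square radii in $\F_q^d$. The main tool is a single double count of linearly independent vectors. The same count yields the sharp exponent, recently obtained by Pham and Xue, with a constant that depends on neither the field nor the dimension.
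\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of odd order $q$, and fix a nontrivial additive character $\chi$ of $\F_q$. For $j\in\F_q\setminus\{0\}$, the sphere of radius $j$ in $\F_q^d$ is
\[S_j=\{x\in\F_q^d\colon x\cdot x=j\}.\]
The space $\F_q^d$ carries the counting measure $dc$, and the sphere carries the probability measure $\sigma(A)=|A|/|S_j|$. The extension of a function $f\colon S_j\to\mathbb C$ is
\[(fd\sigma)^\vee(m):=\frac1{|S_j|}\sum_{x\in S_j}f(x)\chi(m\cdot x),\qquad m\in\F_q^d.\]
We write $R^*_{S_j}(p\to r)$ for the least constant $C$ such that
\[\|(fd\sigma)^\vee\|_{L^r(\F_q^d,dc)}\le C\|f\|_{L^p(S_j,d\sigma)}\]
for every $f$. The extension problem, introduced over finite fields by Mockenhaupt and Tao \cite{MT04}, asks when this constant stays bounded as $q$ grows. Below, $X\ll Y$ stands for $X\le CY$ with $C$ depending at most on $d$, and $\|\cdot\|_r$ is the norm of $L^r(\F_q^d,dc)$.

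We are concerned with $r=4$. In even dimensions $d\ge4$, Iosevich, Koh, Lee, Pham, and Shen \cite{IKLPS} showed that the sharp exponent is $p=\frac{4d}{3d-2}$. In odd dimensions the answer depends on the radius. If $(-1)^{(d-1)/2}j$ is a square, then $S_j$ contains an affine subspace of dimension $\frac{d-1}{2}$, and the exponent $\frac{4d-4}{3d-5}$ given by the Stein--Tomas argument is best possible; see \cite{IK10,KPV}. The remaining case is
\begin{equation}\label{cond}
d=2n-1,\quad n\ge2,\quad\mbox{and}\quad (-1)^{n-1}j\ \mbox{is not a square in}\ \F_q.
\end{equation}
Using association schemes, Koh, Pham, and Vinh \cite{KPV} reached the exponent $\frac{4d}{3d-2}$ for the primitive radii satisfying \eqref{cond}. Square radii were then treated by Koh and Pham.

\begin{theorem}[{\cite[Theorem 1.3]{KP}}]\label{thm:main}
Let $k\in\mathbb N$, $d=4k-1$, and $q\equiv3\pmod4$. For every nonzero square $j\in\F_q$,
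\[R^*_{S_j}\left(\frac{4d}{3d-2}\to4\right)\ll1.\]
\end{theorem}

These hypotheses imply \eqref{cond}, because $n=2k$ is even and $-j$ is not a square. The proof in \cite{KP} derives a point-hyperplane incidence bound from a cone restriction theorem \cite{KLP}. It then estimates the additive energy by separating zero and nonzero distances, and sums dyadically over four ranges of set sizes.

It was conjectured in \cite{KPV} that the sharp exponent under \eqref{cond} is the smaller number $\frac{4d+4}{3d+1}$. Pham and Xue \cite{PX} recently confirmed this, and so gave a second proof of Theorem \ref{thm:main}. Their main tool is a weighted incidence theorem in projective space, proved by induction on the dimension from a planar bound. It gives an energy estimate with three terms, which they combine with the trivial estimate in a dyadic summation.

The purpose of this paper is to prove Theorem \ref{thm:main} with one double count in place of these incidence theorems. The count gives an energy bound with a single term, valid for sets of all sizes, and Theorem \ref{thm:main} follows by integrating over level sets. No restriction theorem, eigenvalue bound, or induction on the dimension is involved. We quote only two textbook facts: the number of points on a sphere, and the bound on the number of zeros of a polynomial. A few more lines recover the estimate of Pham and Xue, with an explicit absolute constant.

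\begin{theorem}\label{thm:sharp}
If \eqref{cond} holds, then
\[R^*_{S_j}\left(\frac{4d+4}{3d+1}\to4\right)\le4.\]
\end{theorem}

Since $\sigma$ is a probability measure, the constant in Theorem \ref{thm:main} can therefore be taken to be $4$ as well.

Several of our ingredients come from earlier work. Bounding the energy by a number of right angles is standard, and is done in both \cite{KP} and \cite{PX}. Lemma \ref{lem:flat}, which says that affine subspaces of dimension $n-1$ contain few points of the sphere, is part of \cite[Lemma 2.5]{PX}. The use of an unbalanced mixed energy bound to reach the endpoint also appears in \cite{PX}. The counting method is that of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}.

The simplification comes from the way Lemma \ref{lem:flat} is used. In \cite{PX} it serves to exclude large complete bipartite subgraphs from the incidence graph. We apply it directly and twice, to the span of at most $n-1$ vectors and to the orthogonal complement of $n$ independent vectors. As $d=2n-1$, both have dimension at most $n-1$.

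\section{An incidence theorem}

For $X,Y\subset\F_q^d$, put
\[I(X,Y):=\#\{(x,y)\in X\times Y\colon x\cdot y=0\}.\]
This counts incidences between the points $y$ and the subspaces $x^\perp$. The zero vector and proportional vectors are allowed. The exponent in the next theorem occurs in the bounds of Milojevi\'c, Sudakov, and Tomon \cite[Theorem 1.1]{MST} and of Pham and Xue \cite[Proposition 2.2]{PX}, which assume only the absence of large complete bipartite subgraphs. Our hypothesis is stronger, and this is why the proof is short.

\begin{theorem}\label{thm:inc}
Let $d=2n-1$ with $n\ge2$, and let $X,Y\subset\F_q^d$ with $|X|\le|Y|$. Assume that every linear subspace of dimension at most $n-1$ contains at most $T$ points of $X$ and at most $T$ points of $Y$. Then
\[I(X,Y)\le2\,T^{\frac1n}|X|^{1-\frac1n}|Y|.\]
\end{theorem}

\begin{proof}
The hypothesis remains true with $\min\{T,|Y|\}$ in place of $T$, so we may assume that $T\le|Y|$. Let $N$ be the number of tuples $(x,y_1,\ldots,y_n)\in X\times Y^n$ in which $y_1,\ldots,y_n$ are linearly independent and orthogonal to $x$.

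Once $y_1,\ldots,y_n$ are given, $x$ lies in a subspace of dimension $d-n=n-1$. Hence $N\le T|Y|^n$.

Now let $x$ be given, and put $D(x)=|Y\cap x^\perp|$. Choose $y_1,\ldots,y_n$ from $Y\cap x^\perp$ one at a time. Each must avoid the span of the previous ones, which has dimension at most $n-1$, so at most $T$ choices are excluded at each step. Writing $u_+=\max\{u,0\}$, we obtain
\[\sum_{x\in X}(D(x)-T)_+^n\le N\le T|Y|^n.\]
By H\"older's inequality,
\[I(X,Y)\le T|X|+\sum_{x\in X}(D(x)-T)_+\le T|X|+T^{\frac1n}|X|^{1-\frac1n}|Y|.\]
The first term on the right is at most the second, since $T^{1-\frac1n}|X|^{\frac1n}\le|Y|$.
\end{proof}

\section{An energy bound}

The additive energy of two sets $A,B\subset\F_q^d$ is
\[E(A,B):=\#\{(a,a',b,b')\in A^2\times B^2\colon a+b=a'+b'\}.\]
To bound it on the sphere, we first check the hypothesis of Theorem \ref{thm:inc}. For completeness we include the argument, which is essentially the one in \cite{PX}.

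\begin{lemma}\label{lem:flat}
If \eqref{cond} holds, then every affine subspace of dimension at most $n-1$ contains at most $2q^{n-2}$ points of $S_j$.
\end{lemma}

\begin{proof}
It is enough to consider a subspace $z+\mathrm{Span}(u_1,\ldots,u_{n-1})$ with $z\in S_j$ and $u_1,\ldots,u_{n-1}$ independent. The point $z+\sum_it_iu_i$ lies on $S_j$ exactly when
\[2\sum_i(z\cdot u_i)\,t_i+\sum_{i,l}(u_i\cdot u_l)\,t_it_l=0.\]
A nonzero polynomial of degree at most two in $n-1$ variables has at most $2q^{n-2}$ zeros \cite[Theorem 6.13]{LN}. So it suffices to show that this polynomial is nonzero.

Suppose that it is zero. As $q$ is odd, $z\cdot u_i=u_i\cdot u_l=0$ for all $i,l$. Since $z\cdot z\ne0$, the vectors $u_1,\ldots,u_{n-1},z$ are independent, and we extend them to a basis of $\F_q^d$. The Gram determinant of this basis has the form
\[\det\begin{pmatrix}0&0&M\\0&j&*\\M^{\top}&*&*\end{pmatrix}=(-1)^{n-1}j\,(\det M)^2,\]
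where $M$ is a square matrix of order $n-1$. But the Gram determinant of a basis is the square of its determinant, hence a nonzero square. This contradicts \eqref{cond}.
\end{proof}

\begin{theorem}\label{thm:energy}
Assume \eqref{cond}. If $A,B\subset S_j$ and $|A|\le|B|$, then
\[E(A,B)\le3\,q^{1-\frac2n}|A|^{2-\frac1n}|B|.\]
\end{theorem}

\begin{proof}
A quadruple counted by $E(A,B)$ is determined by $a,a',b'$. Since $b=a'+b'-a$ and all four points lie on $S_j$,
\[2(a'-a)\cdot(b'-a)=b\cdot b-a'\cdot a'-b'\cdot b'+a\cdot a=0.\]
Therefore
\[E(A,B)\le\sum_{a\in A}I(A-a,B-a).\]
By Lemma \ref{lem:flat}, Theorem \ref{thm:inc} applies to each summand with $T=2q^{n-2}$. The bound follows, as $2^{1+\frac1n}\le3$.
\end{proof}

\section{Extension theorems for spheres}

Throughout this section we assume \eqref{cond}, and we set
\[p_0:=\frac{4n}{3n-1}=\frac{4d+4}{3d+1},\qquad F_A:=(1_Ad\sigma)^\vee\quad\mbox{for}\ A\subset S_j.\]
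For functions $f,g$ on $S_j$, the orthogonality of characters gives
\begin{equation}\label{orth}
\|(fd\sigma)^\vee(gd\sigma)^\vee\|_2^2=\frac{q^d}{|S_j|^4}\sum_{\substack{a,a',b,b'\in S_j\\a+b=a'+b'}}f(a)g(b)\overline{f(a')g(b')}.
\end{equation}
The energy bound now takes the following form.

\begin{lemma}\label{lem:sets}
If $A,B\subset S_j$ and $|A|\le|B|$, then
\[\|F_AF_B\|_2^2\le6\,\sigma(A)^{2-\frac1n}\sigma(B).\]
In particular, $\|F_A\|_4\le2\,\sigma(A)^{1/p_0}$.
\end{lemma}

\begin{proof}
Under \eqref{cond} we have $|S_j|=q^{d-1}-q^{n-1}\ge\frac23q^{d-1}$; see \cite[Theorem 6.27]{LN}. Note also that $d+1-\frac2n=(d-1)(1+\frac1n)$. By \eqref{orth} and Theorem \ref{thm:energy},
\[\|F_AF_B\|_2^2=\frac{q^d}{|S_j|^4}E(A,B)\le3\left(\frac{q^{d-1}}{|S_j|}\right)^{1+\frac1n}\sigma(A)^{2-\frac1n}\sigma(B).\]
The constant is at most $3(3/2)^{3/2}<6$. For the second claim, take $B=A$.
\end{proof}

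\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=\frac{4d}{3d-2}$. Then $p>p_0$, because $\frac4p=3-\frac2d$ and $\frac4{p_0}=3-\frac2{d+1}$. By \eqref{orth} with $g=f$, replacing $f$ by $|f|$ does not decrease $\|(fd\sigma)^\vee\|_4$. We may thus assume that $f\ge0$ and $\|f\|_{L^p(S_j,d\sigma)}=1$.

Put $A_t=\{x\in S_j\colon f(x)>t\}$ for $t>0$. Then $f=\int_0^\infty1_{A_t}\,dt$, and Chebyshev's inequality gives $\sigma(A_t)\le\min\{1,t^{-p}\}$. By Minkowski's inequality and Lemma \ref{lem:sets},
\[\|(fd\sigma)^\vee\|_4\le\int_0^\infty\|F_{A_t}\|_4\,dt\le2\int_0^\infty\min\{1,t^{-p/p_0}\}\,dt=\frac{2p}{p-p_0}\ll1.\qedhere\]
\end{proof}

At $p=p_0$ the last integral diverges. To reach the endpoint, we square the extension first and apply Lemma \ref{lem:sets} to two different level sets.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Now let $p=p_0$, so that $1<p\le\frac85$. Normalize $f$ and define $A_t$ as in the previous proof, and write $\lambda(t)=\sigma(A_t)$. Then
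\[\lambda(t)\le t^{-p}\qquad\mbox{and}\qquad\int_0^\infty t^{p-1}\lambda(t)\,dt=\frac1p.\]
Since $p(\frac12-\frac1{2n})=2-p$, we have $\lambda(s)^{\frac12-\frac1{2n}}\le s^{p-2}$. For $0<t<s$ we have $A_s\subset A_t$, so Lemma \ref{lem:sets} and the AM--GM inequality give
\begin{align*}
2\,\|F_{A_s}F_{A_t}\|_2&\le2\sqrt6\,s^{p-2}\sqrt{\lambda(s)\lambda(t)}\\
&\le\sqrt6\,s^{p-2}\left((s/t)^{p/2}\lambda(s)+(t/s)^{p/2}\lambda(t)\right).
\end{align*}
Integrate the first term over $t\in(0,s)$ and the second over $s\in(t,\infty)$, using
\[\int_0^ss^{p-2}(s/t)^{p/2}\,dt=\frac{2s^{p-1}}{2-p},\qquad\int_t^\infty s^{p-2}(t/s)^{p/2}\,ds=\frac{2t^{p-1}}{2-p}.\]
Since $\big((fd\sigma)^\vee\big)^2=2\iint_{0<t<s}F_{A_s}F_{A_t}\,ds\,dt$, Minkowski's inequality yields
\[\|(fd\sigma)^\vee\|_4^2\le\frac{4\sqrt6}{2-p}\int_0^\infty t^{p-1}\lambda(t)\,dt=\frac{4\sqrt6}{p(2-p)}\le\frac{25\sqrt6}{4}<16.\qedhere\]
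\end{proof}

\begin{remark}
The same argument gives the estimate of \cite[Theorem 1.5]{IKLPS} for $d=2n\ge4$ and any $j\ne0$, which is the input to the distance application in \cite{KP}. Theorem \ref{thm:inc} holds for $d=2n$, with the same proof, if its hypothesis is imposed on subspaces of dimension at most $n$. For $z\in S_j$ and $\dim U=n$, the polynomial in the proof of Lemma \ref{lem:flat} cannot vanish identically on $z+U$, since $U^\perp$ would then contain the $(n+1)$-dimensional space $U+\F_qz$. So we can take $T=2q^{n-1}$. Finally, $|S_j|\ge q^{d-1}-q^{n-1}$ by \cite[Theorem 6.26]{LN}, and $d+1-\frac1n=(d-1)(1+\frac1n)$. Hence Lemma \ref{lem:sets} and the proof of Theorem \ref{thm:sharp} remain valid, now with $p_0=\frac{4n}{3n-1}=\frac{4d}{3d-2}$.
\end{remark}

\end{document}
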